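# Counting Modes and Singular Least Favorable Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact asymptotic size of two classical procedures for counting the modes of a distribution on the line: the excess mass test and the lower confidence bound based on a Kolmogorov ball. The size is taken over all distributions with at most $k$ modes, singular or not. At every level up to 10%, it is governed by the largest distance between a Brownian bridge and its convex minorant, and it does not depend on $k$. The worst case is approached by a uniform distribution with $k$ light atoms attached. In particular, the smallest radius that gives an asymptotically honest 95% lower bound on the number of modes is $0.731/\sqrt n$, whereas the standard radius is $1.358/\sqrt n$. The proof describes a distribution by the probability contents of its monotone pieces and rests on a new inequality for piecewise convex and concave approximations of the Brownian bridge.

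## 1. Introduction

Given a distribution $P$ on the line, its number of modes is the number of leaves of its cluster tree. A sample cannot certify an upper bound on this number, but it can certify a lower bound (Donoho, 1988). Two statistics are standard for this purpose. One is the Kolmogorov distance from the empirical distribution to the class $\mathcal M_k$ of distributions with at most $k$ modes. The other is the excess mass statistic of Müller and Sawitzki (1991).

To calibrate either statistic $S_n$, one needs
$$
\sup_{P\in\mathcal M_k}\mathbb P\big(\sqrt n\,S_n>x\big). \tag{1}
$$
The usual solutions avoid this quantity. They bound it by the tail of a goodness-of-fit statistic, which is conservative, or they calibrate at a single reference distribution, which gives no guarantee over $\mathcal M_k$. For $k\ge2$ we know of no proposed value for the limit of (1). We compute this limit for every $k$, at all the usual significance levels.

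A related construction is the $\alpha$-tree of Kent (2013), as extended to singular measures by Chen (2016). Chen ranks points first by local dimension and then by density, and he records only this ranking and the probability contents of the resulting sets. Both features have analogues here. Probability contents reduce a $k$-modal distribution to a list of $2k$ masses, which gives the upper bound on (1). An atom outranks every density value however light it is, so $k$ atoms of negligible mass can use up all the modes that the null hypothesis allows. This gives the matching lower bound.

*Main Results.* Let $Z$ be the largest distance between a standard Brownian bridge and its greatest convex minorant, and let $x_0=\sqrt7/2\approx1.323$.

- For the Brownian bridge,
  1. We show that the difficulty of fitting alternately convex and concave pieces is stochastically subadditive over the pieces (Lemma 4).
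  2. We prove that, for tubes of width $x\ge x_0$, no arrangement of pieces is harder to fit than one convex piece (Theorem 6).
- For a random sample,

  3. We bound (1) by the tail of $Z$, with an error that is uniform in $k$ (Theorem 7).
  4. We construct singular measures that attain this bound in the limit (Theorem 8). Hence (1) converges to $\mathbb P(Z>x)$ for all $k$ and all $x>x_0$, for both statistics (Corollary 9).
  5. We obtain the sharp radius for the lower confidence bound on the number of modes (Corollary 10).

The range $x>x_0$ covers every significance level up to 10%. For smaller $x$ we determine the limit only within a factor of two.

*Related Work.* The confidence bound is due to Donoho (1988). Davies and Kovac (2004) compute the least number of modes in a Kolmogorov ball with the taut string, and Bauer et al. (2017) study the corresponding distances for signals. For $k=1$ the distance is the dip of Hartigan and Hartigan (1985), who proposed the uniform distribution as the worst case. Cheng and Hall (1998, 1999) calibrate the case $k=1$ under smoothness assumptions, and Ameijeiras-Alonso et al. (2019) give a bootstrap for general $k$ when the turning points are nondegenerate. These calibrations are pointwise in $P$. Dümbgen and Walther (2008) obtain honest statements about modes from a different, multiscale statistic.

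The variable $Z$ is known to be least favorable for testing that a density or regression function is *monotone* (Durot, 2003; Kulikov and Lopuhaä, 2008). That problem has a single convex piece. Its law was found by Balabdaoui and Pitman (2011), building on Groeneboom (1983). Our contribution is that the same law remains the worst case after any number of turning points is added.

*Outline.* Section 2 introduces the null hypothesis, the statistics and the variable $Z$. Section 3 establishes the inequality for the Brownian bridge, and Section 4 derives the exact size. Section 5 lists open questions. The proofs are in the appendix.

## 2. Backgrounds

### 2.1 Modes of a Singular Measure

A finite measure on $\mathbb R$ is *unimodal* with mode $\theta$ if its distribution function is convex on $(-\infty,\theta)$ and concave on $(\theta,\infty)$. It may have an atom at $\theta$, and it may be zero. Its *generalized density* is the version of its density that is monotone on each side of $\theta$, set to $+\infty$ at $\theta$.

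**Definition 1.** A probability measure $P$ belongs to $\mathcal M_k$ if, for some $k'\le k$, there are points $-\infty=b_0<b_1\le\dots\le b_{k'-1}<b_{k'}=\infty$ such that
$$P=P_1+\dots+P_{k'},$$
where $P_j$ is unimodal, is carried by $[b_{j-1},b_j]$, and has a mode $\theta_j$ in that interval. We write $k(P)$ for the least $k$ with $P\in\mathcal M_k$.

For densities this is the usual notion of having at most $k$ modes. We identify measures with their distribution functions.

Let $F_j$ be the distribution function of $P_j$. We attach to $P$ the masses
$$s_{2j-1}=F_j(\theta_j),\qquad s_{2j}=F_j(\infty)-F_j(\theta_j),$$
and the *knots* $u_i=s_1+\dots+s_i$, with $u_0=0$. These are the probability contents of the rising and falling sides of each mode. Our upper bound uses nothing else about $P$.

**Example 1.** The measure $0.7\,N(0,1)+0.3\,\delta_2$ of Chen (2016) is in $\mathcal M_2$. Take $b_1=2$ and assign the atom to $P_2$. The four masses are about $0.35$, $0.334$, $0.3$ and $0.016$.

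### 2.2 The Two Statistics

Let $P_n$ and $F_n$ be the empirical measure and distribution function of $n$ independent draws from $P$. The first statistic is
$$T_{n,k}=2\inf_{G\in\mathcal M_k}\|F_n-G\|_\infty .$$
Donoho's lower bound with radius $\rho/\sqrt n$ is
$$\hat k_n(\rho)=\min\{k:\ T_{n,k}\le2\rho/\sqrt n\}.$$
The standard choice of $\rho$ is a quantile of the Kolmogorov distribution.

For $c>0$, let $E_{n,k}(c)$ be the supremum of $\sum_i\{P_n(C_i)-c|C_i|\}$ over families of at most $k$ disjoint compact intervals. The excess mass statistic is
$$\Delta_{n,k}=\sup_{c>0}\{E_{n,k+1}(c)-E_{n,k}(c)\}.$$

**Lemma 1.** $\Delta_{n,k}\le T_{n,k}$.

It is therefore enough to bound $T_{n,k}$ from above and $\Delta_{n,k}$ from below.

### 2.3 The Limiting Variable

Write $\zeta(x)=\mathbb P(Z>x)$. Balabdaoui and Pitman (2011, Theorem 1) show that
$$Z\overset d=\max_i\sqrt{L_i}\,M_i . \tag{2}$$
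Here $(L_i)$ is the uniform stick-breaking sequence. The $M_i$ are independent of it and of each other, and each is distributed as the maximum $M$ of a standard Brownian excursion:
$$\mathbb P(M>y)=2\sum_{j\ge1}(4j^2y^2-1)e^{-2j^2y^2}.$$
In particular $\zeta$ is continuous. Throughout, $\lambda=2x^2$, so $x\ge x_0$ means $\lambda\ge7/2$. Define
$$\mu(x)=\sum_{j\ge1}\int_{j^2\lambda}^\infty\Big(4-\frac2y\Big)e^{-y}\,dy .$$

**Lemma 2 (Tail of $Z$).**

(a) For $x>0$, $\ \mu(x)\{1-\mu(\sqrt2x)\}\le\zeta(x)\le\mu(x)$.

(b) For $x\ge x_0$ and $r\ge0$, we have $\zeta(x)\le4e^{-\lambda}$ and
$$\zeta(x)-\zeta(x\sqrt{1+r})\ge3e^{-\lambda}(1-e^{-\lambda r}).$$

Part (a) gives $\zeta(x_0)\ge\frac{24}{7}e^{-7/2}(1-4e^{-7})>0.1$. Part (b) shows that $\zeta$ is strictly decreasing beyond $x_0$. So for each level $\gamma\in(0,0.1]$ there is a unique $z_\gamma>x_0$ with $\zeta(z_\gamma)=\gamma$.

## 3. Theory for the Brownian Bridge

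Generate the sample by applying the quantile function of $P$ to independent uniform variables. Let $U_n$ be their empirical distribution function and $B_n(u)=\sqrt n\{U_n(u)-u\}$. If $F$ is the distribution function of $P$, then $F_n=U_n\circ F$.

**Definition 2.** Fix knots $0=u_0\le\dots\le u_K=1$. An *$x$-fit* of a function $b$ on $[0,1]$ is a list of continuous functions $h_i$ on $[u_{i-1},u_i]$ such that

- (F1) $|h_i-b|\le x/2$ on $[u_{i-1},u_i]$;
- (F2) $h_i$ is convex for odd $i$ and concave for even $i$;
- (F3) for $i<K$, $h_{i+1}(u_i)\ge h_i(u_i)$ if $i$ is odd, and $h_{i+1}(u_i)\le h_i(u_i)$ if $i$ is even.

A fit may thus jump up at a mode and down between two modes.

**Lemma 3 (Reduction to probability contents).** Let $P\in\mathcal M_k$. If $B_n$ has an $x$-fit at the knots of $P$, then $\sqrt n\,T_{n,k}\le x$.

Without (F3), the pieces could be fitted separately and the comparison with $Z$ would be easy. Condition (F3) lets one piece constrain the next, along a chain of arbitrary length. The next definition measures how much constraint a piece passes on.

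**Definition 3.** Fix $x>0$ and $g,g'\in[0,x]$. A continuous function $b$ on $[0,s]$ *admits gaps $(g,g')$* if some continuous convex $\varphi$ satisfies
$$b-x\le\varphi\le b,\qquad \varphi(0)\le b(0)-g,\qquad \varphi(s)\le b(s)-g'.$$
The *demand* $A_s$ is the least $a\in[0,x]$ such that a Brownian bridge of length $s$ admits gaps $(0,x-a)$. If there is no such $a$, then $A_s=\infty$. Note that $A_0=0$.

**Lemma 4 (Subadditivity of demands).** Let $B$ be a standard Brownian bridge, let $s_i=u_i-u_{i-1}$, and let $A_{s_1},\dots,A_{s_K}$ be independent. Then
$$\mathbb P(B\text{ has no $x$-fit})\le\mathbb P(A_{s_1}+\dots+A_{s_K}>x).$$
Moreover, $a\mapsto\mathbb P(A_s\le a)$ is log-concave on $[0,x]$.

Lemma 4 replaces a question about paths by one about a sum of independent real variables. It holds because, by log-concavity and time reversal, sharing a gap between the two ends of a piece is never harder than putting all of it at one end.

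**Lemma 5 (Tail of a demand).** For $s>0$ and $0\le a\le x$,
$$\mathbb P(A_s=\infty)=\zeta(x/\sqrt s),\qquad \mathbb P(a<A_s\le x)\le\Big(1+\frac ax\Big)e^{-2xa/s}.$$

The scale of the exponential tail is proportional to $s$. This is why the number of pieces will not matter.

**Theorem 6 (One piece is the worst case).** For every $K$ and every choice of knots,
$$
\mathbb P(B\text{ has no $x$-fit})\le
\begin{cases}\zeta(x)&\text{if }x\ge x_0,\\ 2\zeta(x)&\text{if }0<x<x_0.\end{cases}
$$

When $K=1$ the left side equals $\zeta(x)$, so the first bound is sharp.

## 4. Singular Measures: The Exact Size

### 4.1 Upper and Lower Bounds

**Theorem 7 (Uniform upper bound).** For all $n\ge2$, $k\ge1$, $P\in\mathcal M_k$ and $x\ge x_0$,
$$\mathbb P\Big(\sqrt n\,T_{n,k}>x+\frac{36\log n}{\sqrt n}\Big)\le\zeta(x)+\frac2n .$$
For $0<x<x_0$ the same holds with $2\zeta(x)$ in place of $\zeta(x)$.

The bound involves neither $k$ nor $P$. The number of modes may therefore grow with $n$ at any rate.

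**Theorem 8 (Least favorable measures).** Fix $k\ge1$ and $\epsilon\in(0,1)$, and let $0\le\delta_n\le1/n$. Define
$$P^{(n)}=(1-\epsilon)\,\mathrm{Unif}[0,1]+\frac\epsilon k\sum_{j=1}^k\mathrm{Unif}[j,j+\delta_n],$$
where $\mathrm{Unif}[j,j]$ is the atom at $j$. Then $P^{(n)}\in\mathcal M_k$ for large $n$. Under $P^{(n)}$, for every $x>0$,
$$\liminf_{n\to\infty}\mathbb P(\sqrt n\,\Delta_{n,k}>x)\ge\zeta\big(x/\sqrt{1-\epsilon}\big).$$

The choice $\delta_n=0$ gives one fixed singular measure. Its atoms occupy all $k$ leaves of the cluster tree, and the uniform part joins the tree at the first atom. Any bump in the uniform part then counts as an extra mode. The choice $\delta_n=1/n$ shows that restricting the null hypothesis to densities does not reduce the size.

### 4.2 Calibration

**Corollary 9 (Exact size).** Let $S_n$ be $T_{n,k}$ or $\Delta_{n,k}$. For every $k\ge1$ and $x>x_0$,
$$\lim_{n\to\infty}\ \sup_{P\in\mathcal M_k}\mathbb P(\sqrt n\,S_n>x)=\zeta(x).$$
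For $0<x\le x_0$, all limit points lie in $[\zeta(x),2\zeta(x)]$.

This follows from Lemma 1, Theorems 7 and 8, and the continuity of $\zeta$, by letting $\epsilon\to0$. Since $\hat k_n(\rho)>k$ exactly when $\sqrt n\,T_{n,k}>2\rho$, and Theorem 7 is uniform in $k$, we also get the following.

**Corollary 10 (Sharp radius).** Let $\gamma\in(0,0.1]$. Then
$$\lim_{n\to\infty}\ \inf_P\ \mathbb P\big(\hat k_n(z_\gamma/2)\le k(P)\big)=1-\gamma,$$
where the infimum is over all $P$ with finitely many modes. For any $\rho<z_\gamma/2$, the upper limit of the worst-case coverage is below $1-\gamma$.

Lemma 2(a) gives the following values.

| Level $\gamma$ | Critical value $z_\gamma$ | Sharp radius $z_\gamma/2$ | Kolmogorov radius |
|---|---|---|---|
| 0.10 | 1.34 | 0.668 | 1.224 |
| 0.05 | 1.46 | 0.731 | 1.358 |
| 0.01 | 1.72 | 0.860 | 1.628 |

At the 5% level, the standard calibration needs about $3.4$ times as many observations to reach a ball of the same radius.

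**Remark 1 (Finite samples).** An affine function within $x/2$ of $B_n$ is an $x$-fit at any knots. Lemma 3 therefore gives
$$T_{n,k}\le2\min_{a,b}\sup_{0\le u\le1}|U_n(u)-a-bu|$$
for every $P\in\mathcal M_k$. The right side is distribution-free and can be simulated. This yields a somewhat conservative calibration that is valid for every $n$.

## 5. Discussion

We have shown that, at levels up to 10%,

1. the excess mass test and the Kolmogorov distance test have the same asymptotic size;
2. this size does not depend on the number of modes under test; and
3. it is approached by measures whose singular part has vanishing mass.

Three questions remain open.

- **Larger levels.** We have not proved the first bound of Theorem 6 for $x<x_0$. Lemma 4 ignores the fact that a short piece can absorb the demand it receives, and a proof for small $x$ will probably have to use this.
- **Fixed sample size.** The constant in Theorem 7 comes from a strong approximation and is too large for practical use. The exact value of (1) for fixed $n$ is unknown.
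- **Higher dimensions.** Definition 2 relies on the order of the line. We do not know what replaces it when singular parts of several dimensions are present.

## Appendix: Proofs

**Proof of Lemma 1.** Take $G\in\mathcal M_k$ with $\|F_n-G\|_\infty\le\eta$, and fix $c>0$. The signed measures $\nu=G-c\,\mathrm{Leb}$ and $\nu_n=P_n-c\,\mathrm{Leb}$ differ by at most $2\eta$ on every bounded interval. Let $J_j$ be the interval on which the generalized density of the $j$-th component of $G$ exceeds $c$. Then $\nu\ge0$ on subsets of $J_j$, and $\nu\le0$ on sets that miss every $J_j$.

Consider disjoint compact intervals $C_0<\dots<C_k$. If some $C_i$ misses every $J_j$, then $\nu_n(C_i)\le2\eta$, and we delete it. Otherwise two of them meet the same $J_j$. That $J_j$ contains the open gap $O$ between two consecutive intervals, so $\nu_n(O)\ge-2\eta$, and we join those two intervals. In both cases we obtain $k$ intervals and lose at most $2\eta$. Hence $E_{n,k+1}(c)-E_{n,k}(c)\le2\eta$. ∎

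**Proof of Lemma 2.** The law of $(L_i)$ is invariant under size-biased permutation (see Balabdaoui and Pitman, 2011). Hence, for $g\ge0$ that ignores the order of its second argument,
$$\mathbb E\sum_i g\big(L_i,(L_j)_{j\ne i}\big)=\int_0^1\mathbb E\,g\big(l,(1-l)(L_j)_j\big)\frac{dl}l. \tag{3}$$

**Part (a).** Let $N$ count the terms in (2) that exceed $x$, and put $\pi(l)=\mathbb P(\sqrt l\,M>x)$. By (3) and the substitution $y=j^2\lambda/l$,
$$\mathbb EN=\int_0^1\pi(l)\frac{dl}l=\mu(x).$$
Applying (3) twice,
$$\mathbb E N(N-1)=\iint_{l+l'<1}\pi(l)\pi(l')\frac{dl\,dl'}{ll'}\le2\mu(x)\mu(\sqrt2x).$$
The inequality holds because one of $l,l'$ is at most $1/2$, and $\int_0^{1/2}\pi(l)\,dl/l=\mu(\sqrt2x)$. The Bonferroni inequalities give (a).

**Part (b).** The first term of $\mu(x)$ is at most $4e^{-\lambda}-2e^{-\lambda}/(\lambda+1)$, and the others sum to at most $5e^{-4\lambda}$. Thus $\zeta(x)\le4e^{-\lambda}$.

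Let $x'=x\sqrt{1+r}$. The event $\{x<Z\le x'\}$ occurs if one term of (2) lies in $(x,x']$ and all the others are at most $x$. By (3),
$$\zeta(x)-\zeta(x')\ge\{1-\zeta(x)\}\{\mu(x)-\mu(x')\}\ge(1-4e^{-\lambda})\Big(4-\frac2\lambda\Big)e^{-\lambda}(1-e^{-\lambda r}).$$
Finally, $(1-4e^{-7/2})\cdot\frac{24}7>3$. ∎

**Proof of Lemma 3.** Put $\eta=x/(2\sqrt n)$ and $\phi_i(u)=u+h_i(u)/\sqrt n$. Then $|\phi_i-U_n|\le\eta$ on the $i$-th piece, and the $\phi_i$ satisfy (F2) and (F3).

**Step 1: making the fit monotone.** Set $y_0=\phi_1(0)$ and, recursively,
$$\psi_i(u)=\max\Big\{y_{i-1},\max_{u_{i-1}\le v\le u}\phi_i(v)\Big\},\qquad y_i=\psi_i(u_i).$$
Since $U_n$ is nondecreasing, $|\psi_i-U_n|\le\eta$ on the $i$-th piece.

For odd $i$ we have $\phi_i(u_{i-1})\le y_{i-1}$, by (F3) or by the choice of $y_0$. Hence $\psi_i=\max(y_{i-1},\phi_i)$. This function is convex and nondecreasing, and it starts at $y_{i-1}$.

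For even $i$, the running maximum of $\phi_i$ is concave and nondecreasing. There are two cases.

- (i) If $\phi_i(u_{i-1})\ge y_{i-1}$, then $\psi_i$ equals this running maximum.
- (ii) Otherwise (F3) gives $\phi_{i-1}(u_{i-1})<y_{i-1}$. This forces $y_{i-1}=y_{i-2}$, so $\psi_{i-1}$ is constant.

**Step 2: returning to the line.** Define
$$
G_j(t)=-y_{2j-2}+\begin{cases}\psi_{2j-1}\big(u_{2j-2}+F_j(t)\big),&t<\theta_j,\\ \psi_{2j}\big(u_{2j-2}+F_j(t)\big),&t\ge\theta_j.\end{cases}
$$
This is the distribution function of a finite measure carried by $[b_{j-1},b_j]$. In case (i) it is convex before $\theta_j$ and concave after. In case (ii) it vanishes before $\theta_j$, and afterwards it is the positive part of a nondecreasing concave function. In both cases it is unimodal.

Let $G=y_0+\sum_jG_j$. For $t\in[b_{j-1},b_j)$ we have $F(t)=u_{2j-2}+F_j(t)$. Therefore $G(t)=\psi_i(F(t))$, where $i\in\{2j-1,2j\}$ indexes a piece containing $F(t)$. It follows that $\|G-F_n\|_\infty\le\eta$.

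**Step 3: normalizing.** Truncate $G$ to the range $[0,1]$. This keeps the bound. It restricts each component to an interval, possibly reducing its atom, so it also keeps unimodality.

Let $d_-=G(-\infty)$ and $d_+=1-G(\infty)$. If both vanish, then $G\in\mathcal M_k$. Otherwise, spread mass $d_-+d_+$ uniformly over $[-d_-L-\sqrt L,\ d_+L+\sqrt L]$, and add the resulting distribution function to $G-d_-$. For large $L$ this interval contains all the modes and all the finite $b_j$. A sum of unimodal measures with a common mode is unimodal, so the result $G^{(L)}$ is in $\mathcal M_k$.

As $L\to\infty$, $G^{(L)}\to G$ uniformly on compact sets. Beyond the range of the data, $F_n$ equals $0$ or $1$ and $G^{(L)}$ is monotone with values in $[0,1]$. Hence $\limsup_L\|G^{(L)}-F_n\|_\infty\le\eta$, and $T_{n,k}\le2\eta$. ∎

**Proof of Lemma 4.**

**Part 1: log-concavity.** A function $b$ admits gaps $(g,g')$ exactly when the following holds: after the two end values of $b$ are lowered by $g$ and $g'$, the greatest convex minorant stays above $b-x$. This minorant is continuous and depends continuously on $(b,g,g')$. So the set of admissible triples $(b,g,g')$ is closed. It is convex by Definition 3.

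Let $\sigma_s(g,g')$ be the probability that a Brownian bridge of length $s$ admits gaps $(g,g')$. A Gaussian measure $Q$ satisfies $Q((1-\theta)C+\theta C')\ge Q(C)^{1-\theta}Q(C')^\theta$ for $0<\theta<1$ (Borell, 1974). Hence $\sigma_s$ is log-concave on $[0,x]^2$. Since $\mathbb P(A_s\le a)=\sigma_s(0,x-a)$, this proves the last claim of the lemma.

By time reversal, $\sigma_s$ is symmetric. The point $(g,g')$ lies on the segment from $(g+g',0)$ to $(0,g+g')$. Therefore
$$\sigma_s(g,g')\ge\sigma_s(0,g+g')\qquad\text{whenever }g+g'\le x. \tag{4}$$

**Part 2: building a fit.** Let $\beta_i$ be the restriction of $(-1)^{i+1}B$ to the $i$-th piece. Adding an affine function does not change which gaps are admitted. After their chords are subtracted, the $\beta_i$ are independent Brownian bridges.

Put $R_0=0$. Let $R_i$ be the least $a\in[0,x]$ such that $\beta_i$ admits gaps $(R_{i-1},x-a)$. Set $R_i=\infty$ if there is no such $a$ or if $R_{i-1}=\infty$.

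Suppose $R_K<\infty$, and let $\varphi_i$ be the corresponding convex functions. Then $h_i=(-1)^{i+1}(\varphi_i+x/2)$ satisfies (F1) and (F2). At the knot $u_i$,
$$(-1)^{i+1}(h_{i+1}-h_i)=(\beta_i-\varphi_i)+(\beta_{i+1}-\varphi_{i+1})-x\ge(x-R_i)+R_i-x=0,$$
which is (F3). So $B$ has an $x$-fit.

**Part 3: comparison.** For $g\le a\le x$, independence and (4) give
$$\mathbb P(R_i\le a\mid R_{i-1}=g)=\sigma_{s_i}(g,x-a)\ge\mathbb P(A_{s_i}\le a-g).$$
For $a<g$ the right side is zero, so the inequality still holds. That side is nonincreasing in $g$. By induction,
$$\mathbb P(R_i\le a)\ge\mathbb P(A_{s_1}+\dots+A_{s_i}\le a)\qquad\text{for all }a\le x.$$
Take $i=K$ and $a=x$. ∎

**Proof of Lemma 5.** We may replace the bridge by a Brownian motion $W$ on $[0,s]$. Let $C$ be its greatest convex minorant. Then $A_s<\infty$ exactly when $W-C\le x$, and scaling gives the first claim.

The second claim is trivial for $a\in\{0,x\}$. Let $0<a<x$ and $g=x-a$. By time reversal, it suffices to bound the probability that $W-C\le x$ but $W$ does not admit gaps $(g,0)$.

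**Part 1: a crossing event.** Let $\tau$ minimize $(W(v)+g)/v$ over $v\in(0,s]$. The line through $(0,-g)$ and $(\tau,W(\tau))$ lies below $W$. Following this line up to $\tau$ and $C$ afterwards gives a convex minorant of $W$ that starts at $-g$. On our event, this minorant falls below $W-x$ at some $v\in(0,\tau)$. Equivalently,
$$\frac{W(v)-a}v>\frac{W(\tau)+g}\tau .$$
Now $\hat W(p)=pW(1/p)$ is a Brownian motion. Put $p_0=1/s$ and
$$I(p)=\min_{p_0\le p'\le p}\{\hat W(p')+gp'\},\qquad Y(p)=\exp\big\{2a\big(\hat W(p)-ap-I(p)\big)\big\}.$$
The preceding inequality implies $Y(1/v)>1$.

**Part 2: a martingale bound.** We have $Y(p_0)=e^{-2xap_0}<1$. Itô's formula gives $dY=2aY\,d\hat W-2aY\,dI$. On the support of $dI$ we have $Y(p)=e^{-2xap}$. Stopping when $Y$ first reaches $1$ yields
$$\mathbb P\big(\sup Y\ge1\big)\le e^{-2xap_0}+2a\,\mathbb E\int_{p_0}^\infty e^{-2xap}\,(-dI(p)).$$
Let $\tau_y$ be the time that a Brownian motion with drift $g$ takes to fall by $y$. The integral equals $e^{-2xap_0}\int_0^\infty e^{-2xa\tau_y}dy$. The Laplace transform of this passage time is
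$$\mathbb E\,e^{-2xa\tau_y}=\exp\big\{-y\big(g+\sqrt{g^2+4xa}\big)\big\}=e^{-2xy},$$
because $g^2+4xa=(x+a)^2$. The bound is therefore $e^{-2xa/s}(1+a/x)$. ∎

**Proof of Theorem 6.** In Parts 1–4 we assume $\lambda\ge7/2$.

**Part 1: isolating the longest piece.** Let $\xi_i=A_{s_i}/x$, and discard pieces of length zero. Let $m$ be the largest length, $\xi_*$ the variable of one piece of that length, and $r=(1-m)/m$. Let $V$ be the sum of $\min(\xi_i,1)$ over the other pieces. Define
$$\Gamma(v)=\mathbb P(1-v<\xi_*\le1)\ \text{ for }0\le v<1,\qquad\Gamma(v)=1\ \text{ for }v\ge1 .$$
By Lemmas 4 and 5,
$$\mathbb P(B\text{ has no $x$-fit})\le\zeta(x\sqrt{1+r})+\mathbb E\,\Gamma(V).$$
By Lemma 2(b), it suffices to prove
$$\mathbb E\,\Gamma(V)\le3e^{-\lambda}(1-e^{-\lambda r}). \tag{5}$$
Lemma 5 also gives
$$\Gamma(v)\le(2-v)\,e^{-\lambda r(1-v)}\,e^{-\lambda(1-v)}\qquad\text{for }0\le v<1. \tag{6}$$

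**Part 2: the other pieces.** Consider a piece of length $s\le1/2$, with variable $\xi$, and put $q=s/(1-s)\le1$. Lemmas 2 and 5 give $\mathbb P(\xi>w)\le e^{w-\lambda w/s}+4e^{-\lambda/s}$ for $0\le w\le1$. Hence
$$\mathbb E\,e^{\lambda\min(\xi,1)}=1+\lambda\int_0^1e^{\lambda w}\,\mathbb P(\xi>w)\,dw\le1+\frac q{1-q/\lambda}+4e^{-\lambda/q}.$$
The middle term equals $q+q^2/(\lambda-q)\le q+q^2/2$. Since $1/q-1\ge\log(1/q)$, the last term is at most $4e^{-\lambda}q^\lambda\le q^3/6$. So the expectation is at most $e^q$.

The other pieces have total length $1-m$, and each has length at most $\min(m,1-m)$. Their values of $q$ therefore sum to at most
$$\frac{1-m}{1-\min(m,1-m)}=\min(r,1).$$
By independence,
$$\mathbb E\,e^{\lambda V}\le e^{\min(r,1)}. \tag{7}$$

**Part 3: the case $r\ge1/\lambda$.** Since $(1+w)e^{-w}\le1$, inequality (6) gives $\Gamma(v)\le e^{-\lambda}e^{\lambda v}$ for $v<1$. The same is clear for $v\ge1$. By (7), inequality (5) reduces to
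$$e^{\min(r,1)}\le3(1-e^{-\lambda r}).$$
At $r=1/\lambda$, the left side is at most $e^{2/7}<1.34$ and the right side exceeds $1.89$. At $r=1$, the left side is $e$ and the right side exceeds $2.9$. Between these points the left side is convex and the right side is concave. For $r>1$ the left side is constant and the right side increases. This proves (5).

**Part 4: the case $r<1/\lambda$.** Here we need $\Gamma$ to vanish linearly at zero. The function $S(v)=\mathbb P(\xi_*\le1-v)$ is log-concave by Lemma 4, and $\Gamma=S(0)-S$ on $[0,1)$. We have
$$S(0)\ge1-4e^{-7/2}>0.879,\qquad\Gamma(1/\lambda)\le(2-1/\lambda)e^{1-\lambda}<0.141,$$
so $S(0)/S(1/\lambda)\le6/5$. Put $\kappa=\frac65e\,(2-1/\lambda)$. For $v\le1/\lambda$, log-concavity gives
$$\Gamma(v)\le S(0)\log\frac{S(0)}{S(v)}\le\lambda v\,S(0)\log\frac{S(0)}{S(1/\lambda)}\le\lambda v\,\frac{S(0)}{S(1/\lambda)}\,\Gamma(1/\lambda)\le\kappa e^{-\lambda}\lambda v .$$
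For $v\ge1/\lambda$,
$$\Gamma(v)\le2e^{-\lambda}e^{\lambda v}\le\frac{2e}{e-1}\,e^{-\lambda}(e^{\lambda v}-1),$$
and $2e/(e-1)<\kappa$. Thus $\Gamma(v)\le\kappa e^{-\lambda}(e^{\lambda v}-1)$ for all $v\ge0$. By (7), inequality (5) reduces to
$$\kappa(e^r-1)\le3(1-e^{-\lambda r}).$$
Both sides vanish at $r=0$. The left side is convex and the right side is concave, so it is enough to check $r=1/\lambda$. The function $(2-t)(e^t-1)$ increases on $[0,2/7]$, and therefore
$$\kappa(e^{1/\lambda}-1)\le\tfrac65e\cdot\tfrac{12}7\,(e^{2/7}-1)<1.85<3(1-e^{-1}).$$
This proves (5), and with it the first bound.

**Part 5: arbitrary $x>0$.** With probability at least $1-2\zeta(x)$, the bridge $B$ is within $x$ of both its convex minorant and its concave majorant. On this event, for any three times, the middle value of $B$ is within $x$ of the chord through the outer two. So some affine function is within $x/2$ of $B$ at those three times.

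The sets $\{(a,b):|B(u)-a-bu|\le x/2\}$, for $u\in[0,1]$, are closed convex strips, and any two have compact intersection. By Helly's theorem they have a common point. The corresponding affine function is an $x$-fit. ∎

**Proof of Theorem 7.** Bretagnolle and Massart (1989) show that, for $n\ge2$, $B_n$ and a Brownian bridge $B$ can be constructed so that
$$\mathbb P\big(\sqrt n\,\|B_n-B\|_\infty>12\log n+y\big)\le2e^{-y/6}\qquad\text{for all }y>0.$$
Take $y=6\log n$. Outside an event of probability at most $2/n$, every $x$-fit of $B$ is an $(x+36\log n/\sqrt n)$-fit of $B_n$. Apply Theorem 6 and Lemma 3. ∎

**Proof of Theorem 8.** Call $[j,j+\delta_n]$ the $j$-th *spike*. For large $n$, the uniform part and the first spike together form a unimodal measure. Hence $P^{(n)}\in\mathcal M_k$.

By Skorokhod's representation, we may assume that $\|B_n-B\|_\infty\to0$ almost surely. Let $Z'$ be the largest distance between $B$ and its greatest convex minorant on $[0,1-\epsilon]$. Then $Z'\overset d=\sqrt{1-\epsilon}\,Z$.

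Fix an outcome with $Z'>0$. The maximum is attained at a point $p$ inside a linear segment $[l,l']$ of the minorant. Let $\sigma$ be the slope of this segment and $H(u)=B(u)-\sigma u$. On $[0,1-\epsilon]$, the function $H$ attains its minimum at both $l$ and $l'$, and $H(p)-H(l)=Z'$.

Set $c_n=(1-\epsilon)(1+\sigma/\sqrt n)$ and $\nu_n=P_n-c_n\mathrm{Leb}$. Uniformly over intervals in $[0,1)$ with endpoints $t\le t'$,
$$\sqrt n\,\nu_n(\text{interval})=H((1-\epsilon)t')-H((1-\epsilon)t)+o(1). \tag{8}$$
Let $\Pi_n$ be the total empirical mass of the spikes. Each spike has empirical mass tending to $\epsilon/k$.

**Part 1: upper bound on $E_{n,k}(c_n)$.** Take at most $k$ disjoint compact intervals. By (8), their parts in $[0,1)$ contribute $O(n^{-1/2})$ in total.

If one interval meets two spikes, the total is at most $\Pi_n-c_n(1-\delta_n)+o(1)$. If some spike is missed, the total is at most $\Pi_n-\epsilon/k+o(1)$. Both bounds are below $\Pi_n$ for large $n$.

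In the remaining case, there are $k$ intervals and each meets exactly one spike. Only the interval that meets the first spike can enter $[0,1)$. By (8),
$$\sqrt n\,\{E_{n,k}(c_n)-\Pi_n\}\le H(1-\epsilon)-H(l')+o(1).$$

**Part 2: lower bound on $E_{n,k+1}(c_n)$.** Use the spikes $2,\dots,k$ together with the intervals
$$\Big[\frac l{1-\epsilon},\frac p{1-\epsilon}\Big]\quad\text{and}\quad\Big[\frac{l'}{1-\epsilon},\,1+\delta_n\Big].$$
The lengths of the spikes cost $O(1/n)$. By (8),
$$\sqrt n\,\{E_{n,k+1}(c_n)-\Pi_n\}\ge Z'+H(1-\epsilon)-H(l')-o(1).$$

Subtracting the two bounds gives $\liminf_n\sqrt n\,\Delta_{n,k}\ge Z'$ almost surely. Fatou's lemma completes the proof. ∎
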